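\documentclass[a4paper,11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Nast}{\mathbb N^\ast}
\newcommand{\Eb}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Rc}{\mathcal R}
\newcommand{\qf}{\mathfrak q}
\newcommand{\qhat}{\widehat{\mathfrak q}}
\newcommand{\qtilde}{\widetilde{\mathfrak q}}
\newcommand{\tc}{\theta^\circ}
\newcommand{\Yp}{\widetilde Y}
\newcommand{\Ypp}{\bar Y}
\newcommand{\ab}{\bar\alpha}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
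\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Quadratic functionals with unknown operator: a short proof]{A short proof of the minimax bounds for quadratic functionals in inverse problems with partially unknown operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{62G05 (primary), and 62C20 (secondary)}
\keywords{Inverse problem, noisy eigenvalues, quadratic functional, truncated series estimator, minimax rate.}

\begin{document}

\begin{abstract}
We revisit Kroll's theorem on the estimation of a quadratic functional in a Gaussian sequence model with noisy eigenvalues.
We derive his risk bound, for the same estimator and under the same assumption, from an elementary pointwise estimate for a thresholded reciprocal.
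The argument needs no deviation inequality and gives a somewhat sharper bound.
The accompanying lower bounds all follow from one application of the Cauchy--Schwarz inequality.
As a by-product, the estimator is rate optimal without balancing conditions, with a truncation parameter that does not involve the noise level of the eigenvalues.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Problem statement}
Suppose that we observe
\begin{equation}\label{eqModel}
 X_j=\lambda_j\theta_j+\epsilon\xi_j \qquad\text{and}\qquad Y_j=\lambda_j+\sigma\eta_j,\qquad j\in\Nast=\{1,2,\ldots\}.
\end{equation}
Here all the $\xi_j$ and $\eta_j$ are independent $\Nc(0,1)$ variables, the numbers $\epsilon,\sigma\in(0,1)$ are given, and neither the signal $\theta$ nor the eigenvalues $\lambda$ are known.
The target is the weighted squared distance
\begin{equation*}
 \qf(\theta)=\sum_{j=1}^\infty\omega_j^2(\theta_j-\tc_j)^2
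\end{equation*}
between $\theta$ and a given sequence $\tc$.
Kroll~\cite{Kro19} constructed a truncated series estimator of $\qf(\theta)$.
His main theorem (Theorem~3.1 there; we use the numbering of the arXiv version) is a non-asymptotic bound on its risk, and his Theorems~4.1--4.3 show that the resulting rates are optimal.
The difficulty is that the estimator divides by estimates of $\lambda_j^2$, which may be far from the truth.
This note gives a simple way of handling these random denominators.

\subsection{Related work}
Quadratic functionals were studied for direct observations in~\cite{DN90,Fan91}, and for inverse problems with known eigenvalues in~\cite{BM11}.
Model~\eqref{eqModel} goes back to~\cite{CH05}; see~\cite{JS13} for the estimation of $\theta$ and~\cite{MS17} for testing.
Among later papers, \cite{SJ20a} treats testing in the same model with deterministic denominators.
This recovers the truncated functional only up to a bounded factor, which is enough for testing but not for estimation.
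The papers~\cite{SJ20b} and~\cite{BC21} estimate quadratic functionals in circular convolution with known error density and in instrumental regression, respectively.
We know of no proof of Kroll's theorem other than the original one.

That proof splits the error into four terms and rests on three separate estimates for the random denominator (\cite{Kro19}, Appendices~B and~C).
The principal one introduces an auxiliary event, and controls its complement by means of a Gaussian tail bound and the fourth central moment of a non-central $\chi^2$ variable.
We replace this analysis by a deterministic lemma.

Our ingredients have clear ancestors.
Trading an estimated denominator for the true one through the triangle inequality is familiar for the first power $1/\lambda_j$ from Neumann~\cite{Neu97} and from Johannes and Schwarz (\cite{JS13}, Lemma~A.1), whose argument is the closest to ours.
We use this idea in the multiplicative form known as Peetre's inequality.
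Our tool for lower bounds is a simple case of the constrained risk inequalities of~\cite{BL96,CL11}, combined with Ingster's second moment computation~\cite{IS03}.
The hypotheses to which we apply it are small modifications of those in~\cite{Kro19}.
All of these ingredients are proved below in the form we need.

\subsection{Organisation and main contributions of the paper}
Section~\ref{secMeth} recalls the estimator and the parameter classes. The contributions are the following.
\begin{itemize}
 \item Section~\ref{secUpper} proves Kroll's risk bound in a slightly stronger form.
 The only auxiliary result is Lemma~\ref{lemPointwise}, whose proof takes a few lines.
 The idea is to bound the error of the reciprocal in terms of the \emph{observed} eigenvalue, where this is immediate, and then to pass to the true one by
 \begin{equation*}
  |x|\vee1\leq(|y|\vee1)(1+|x-y|).
 \end{equation*}
 The price is a power of the standardized noise, which integrates to a constant.
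 \item Section~\ref{secLower} obtains all of Kroll's lower bounds for estimation from a single reduction, directly for every reference point $\tc$.
 \item Corollary~\ref{corRate} combines the two sides into one formula for the minimax rate. This rate is attained with a truncation parameter that is free of $\sigma$.
\end{itemize}
We do not revisit the applications to testing in Section~5 of~\cite{Kro19}.

\section{Methodology}\label{secMeth}

\subsection{Notation}
Products and quotients of sequences are taken coordinatewise.
We write $x\vee y$ and $x\wedge y$ for the maximum and the minimum.
The positive constants $C(\ldots)$ and $c(\ldots)$ depend on their arguments only and may change from one occurrence to the next.

\subsection{Truncated series estimator}
We recall the construction of~\cite{Kro19}.
Draw further independent $\Nc(0,1)$ variables $\widetilde\eta_j$, and set $\Yp_j=Y_j+\sigma\widetilde\eta_j$ and $\Ypp_j=Y_j-\sigma\widetilde\eta_j$.
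Both have law $\Nc(\lambda_j,2\sigma^2)$.
Being jointly Gaussian and uncorrelated, all the variables $X_j,\Yp_j,\Ypp_j$ are independent.
Put
\begin{equation}\label{eqDefg}
 v_j=\epsilon^2+2\sigma^2(\tc_j)^2,\qquad U_j=(X_j-\tc_j\Yp_j)^2-v_j,\qquad
 g(y)=\frac{\ind_{\{y^2\geq3\sigma^2\}}}{y^2-2\sigma^2},
\end{equation}
with $g(y)=0$ whenever $y^2<3\sigma^2$.
For $k\in\Nast$, Kroll's estimator is
\begin{equation*}
 \qhat_k=\sum_{j=1}^k\omega_j^2\,U_j\,g(\Ypp_j).
\end{equation*}
We abbreviate $h=\theta-\tc$. Since $X_j-\tc_j\Yp_j$ has law $\Nc(\lambda_jh_j,v_j)$,
\begin{equation}\label{eqU}
 \Eb U_j=\lambda_j^2h_j^2\qquad\text{and}\qquad\operatorname{Var}U_j=2v_j^2+4v_j\lambda_j^2h_j^2.
\end{equation}

\subsection{Minimax estimation}
Let $\alpha$ and $\gamma$ be positive sequences, let $\omega$ be non-negative, and let $L>0$ and $d\geq1$. The parameter classes are
\begin{equation*}
 \Theta=\Big\{\theta\in\ell^2\colon\sum_{j=1}^\infty\gamma_j^2\theta_j^2\leq L^2\Big\},\qquad
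 \Ec=\big\{\lambda\colon d^{-1}\alpha_j\leq|\lambda_j|\leq d\alpha_j\text{ for all }j\big\}.
\end{equation*}
For a fixed $\tc\in\Theta$, the minimax risk is
\begin{equation*}
 \Rc=\inf_{\qtilde}\sup_{\theta\in\Theta}\sup_{\lambda\in\Ec}\Eb[(\qtilde-\qf(\theta))^2],
\end{equation*}
where $\qtilde$ runs through all estimators, randomized or not.
We work under Assumption~2.2 of~\cite{Kro19}.

\begin{assumption}\label{assSeq}
One has $\alpha_1=\gamma_1=\omega_1=1$, and both $\alpha$ and $\omega/\gamma$ are non-increasing.
\end{assumption}

\section{Minimax upper bound}\label{secUpper}

We state the risk bound in terms of $\ab_j=\alpha_j\vee\sigma$.

\begin{theorem}\label{thmUpper}
Under Assumption~\ref{assSeq}, for all $k\in\Nast$ and $\theta,\tc\in\Theta$,
\begin{equation}\label{eqUpper}
\begin{split}
 \sup_{\lambda\in\Ec}\Eb&[(\qhat_k-\qf(\theta))^2]\\
 &\leq C(d)\sum_{j=1}^k\frac{\omega_j^4}{\ab_j^4}\big(\epsilon^4+\sigma^4(\tc_j)^4\big)
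 +C(d)\sum_{j=1}^k\frac{\omega_j^4}{\ab_j^2}\big(\epsilon^2+\sigma^2(\tc_j)^2\big)h_j^2\\
 &\quad+C(d,L)\,\sigma^2\sum_{j=1}^k\frac{\omega_j^4}{\ab_j^2\gamma_j^2}\,h_j^2
 +\frac{\omega_{k+1}^4}{\gamma_{k+1}^4}\Big(\sum_{j>k}\gamma_j^2h_j^2\Big)^2.
\end{split}
\end{equation}
In particular,
\begin{equation}\label{eqUpperUnif}
\begin{split}
 \sup_{\theta\in\Theta}\sup_{\lambda\in\Ec}\Eb[(\qhat_k-\qf(\theta))^2]
 &\leq C(d)\,\epsilon^4\sum_{j=1}^k\frac{\omega_j^4}{\ab_j^4}
 +C(d,L)\,\epsilon^2\max_{j\leq k}\frac{\omega_j^4}{\ab_j^2\gamma_j^2}\\
 &\quad+C(d,L)\,\sigma^2\max_{j\leq k}\frac{\omega_j^4}{\ab_j^2\gamma_j^4}
 +16L^4\,\frac{\omega_{k+1}^4}{\gamma_{k+1}^4}.
\end{split}
\end{equation}
\end{theorem}

Since $\ab_j\geq\alpha_j$ and $\omega_{k+1}/\gamma_{k+1}\leq\omega_k/\gamma_k$, this contains both assertions of Theorem~3.1 in~\cite{Kro19}.
Each of those has one further term in $\sigma^4$, which is not needed.

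\begin{proof}
Fix $\lambda\in\Ec$. Put $G_j=g(\Ypp_j)$, $D_j=\lambda_j^2G_j-1$ and $\rho_j=|\lambda_j|\vee\sigma$, so that $\rho_j\geq\ab_j/d$.
Lemma~\ref{lemPointwise} gives $0\leq G_j\leq3t_j^2/\rho_j^2$ and $|D_j|\leq6t_j^3\sigma/\rho_j$, where $t_j=1+|\Ypp_j-\lambda_j|/\sigma$ has the law of $1+\sqrt2|\eta_1|$.
With the numerical constant $K=36\,\Eb t_1^6$, we thus have
\begin{equation}\label{eqMoments}
 \Eb G_j^2\leq K\rho_j^{-4}\qquad\text{and}\qquad\Eb D_j^2\leq K\sigma^2\rho_j^{-2}.
\end{equation}

Given $\Ypp$, the estimator is a linear combination of the independent variables $U_j$.
By~\eqref{eqU}, its conditional bias is $B-T$, where
\begin{equation*}
 B=\sum_{j=1}^k\omega_j^2h_j^2D_j\qquad\text{and}\qquad
 T=\sum_{j>k}\omega_j^2h_j^2\leq\frac{\omega_{k+1}^2}{\gamma_{k+1}^2}\sum_{j>k}\gamma_j^2h_j^2,
\end{equation*}
and the bias-variance decomposition reads
\begin{equation}\label{eqIdentity}
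 \Eb[(\qhat_k-\qf(\theta))^2]=\sum_{j=1}^k\omega_j^4\big(2v_j^2+4v_j\lambda_j^2h_j^2\big)\Eb G_j^2+\Eb[(B-T)^2].
\end{equation}
By~\eqref{eqMoments} and $|\lambda_j|\leq\rho_j$, the sum is bounded by the first two terms of~\eqref{eqUpper}.
Since $\sum_j\gamma_j^2h_j^2\leq4L^2$, the Cauchy--Schwarz inequality and~\eqref{eqMoments} give
\begin{equation*}
 \Eb B^2\leq4L^2\sum_{j=1}^k\frac{\omega_j^4}{\gamma_j^2}\,h_j^2\,\Eb D_j^2\leq4KL^2W,
 \qquad\text{where}\quad W=\sigma^2\sum_{j=1}^k\frac{\omega_j^4}{\rho_j^2\gamma_j^2}\,h_j^2.
\end{equation*}
So $\Eb B^2$ and $T^2$ are bounded by the third and fourth terms of~\eqref{eqUpper}.
As $(B-T)^2\leq2B^2+2T^2$, this proves~\eqref{eqUpper} up to a factor $2$ in the last term.

To remove that factor, we absorb the cross term $-2T\,\Eb B$ into the third term. We have
\begin{equation*}
 -D_j\leq2D_j^2+\Ypp_j^2/\lambda_j^2-1,
\end{equation*}
because either $D_j=-1$, or $G_j\geq\Ypp_j^{-2}$ and then $-D_j\leq1-\lambda_j^2/\Ypp_j^2\leq\Ypp_j^2/\lambda_j^2-1$.
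Taking expectations gives $-\Eb D_j\leq(2K+2)\sigma^2\rho_j^{-2}$ if $|\lambda_j|\geq\sigma$.
If $|\lambda_j|<\sigma$, the same bound is clear from $D_j\geq-1$.
Since $0\leq T\leq4L^2\omega_j^2/\gamma_j^2$ for all $j\leq k$, we get $-2T\,\Eb B\leq16(K+1)L^2W$, and~\eqref{eqUpper} follows.

Finally, \eqref{eqUpperUnif} follows from~\eqref{eqUpper} by inserting $\sum_j\gamma_j^2h_j^2\leq4L^2$, $\sum_j\gamma_j^2(\tc_j)^2\leq L^2$ and $\sigma\leq\ab_j$.
\end{proof}

\begin{remark}
The estimates~\eqref{eqMoments} use nothing about the noise in $\Ypp_j$ except its sixth moment.
They also show that the cut-off in $g$ caps the effect of this noise: the third term of~\eqref{eqUpperUnif} is at most a constant times $\sup_j\omega_j^4\gamma_j^{-4}(1\wedge\sigma^2\alpha_j^{-2})$, however large $k$ is.
Hence $k$ need not be reduced when $\sigma$ is large, as it is in Corollary~3.2 of~\cite{Kro19}.
The corresponding fact for the estimation of $\theta$ is in~\cite{JS13}.
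\end{remark}

\section{Minimax lower bounds}\label{secLower}

The results of this section are proved in Appendix~\ref{appLower}. We write
\begin{equation*}
 b_k=\frac{\omega_k^2}{\gamma_k^2}\qquad\text{and}\qquad S_k=\epsilon^4\sum_{j=1}^k\frac{\omega_j^4}{\alpha_j^4}.
\end{equation*}

\subsection{Lower bounds in terms of $\epsilon$ and $\sigma$}

\begin{theorem}\label{thmLower}
Under Assumption~\ref{assSeq}, for all $\tc\in\Theta$ and $k\in\Nast$,
\begin{enumerate}[(a)]
 \item\label{lowA} $8\Rc\geq S_k\wedge L^4b_k^2$,
 \item\label{lowB} $8\Rc\geq L^2b_k^2\,\big(L^2\wedge\epsilon^2\gamma_k^2\alpha_k^{-2}\big)$,
 \item\label{lowC} $8\Rc\geq L^4b_k^2\,\big((1-d^{-1})^2\wedge\sigma^2\alpha_k^{-2}\big)$.
\end{enumerate}
\end{theorem}

Theorems~4.1, 4.2(a) and~4.3(a) of~\cite{Kro19} assume that, at a certain index $k$, the ratio $S_k/b_k^2$, $\epsilon^2\gamma_k^2/\alpha_k^2$ or $\sigma^2/\alpha_k^2$, respectively, lies in $[\nu^{-1},\nu]$.
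They assert a lower bound of order $b_k^2$, and so follow from \ref{lowA}, \ref{lowB} and~\ref{lowC} at that index.
The choice $k=1$ gives the parametric bounds of Theorems~4.2(b) and~4.3(b) there:
\begin{equation*}
 \Rc\geq\frac{L^4\wedge L^2}{8}\,\epsilon^2\geq\Big(\frac{L^4}{16}\wedge\frac1{4d^4}\Big)\epsilon^2
 \qquad\text{and}\qquad
 \Rc\geq\frac{L^4(1-d^{-1})^2}{8}\,\sigma^2.
\end{equation*}
As in~\cite{Kro19}, the constants in the bounds in $\sigma$ are positive only for $d>1$. For $d=1$ the numbers $|\lambda_j|$ are known.

\subsection{The optimal rate}
Define
\begin{equation*}
 \psi^2=\sup_{k\in\Nast}\,(b_k^2\wedge N_k),\qquad\text{where}\quad
 N_k=S_k+\epsilon^2\frac{\omega_k^4}{\alpha_k^2\gamma_k^2}+\sigma^2\frac{\omega_k^4}{\alpha_k^2\gamma_k^4}.
\end{equation*}
A similar max-min expression, and a similar choice of truncation, appear in~\cite{SJ20b} for a known operator.

\begin{corollary}\label{corRate}
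Suppose that Assumption~\ref{assSeq} holds, that $d>1$ and that $b_k\to0$.
Let $\kappa$ be the largest $k$ with $S_k\leq b_k^2$.
Then, for all $\tc\in\Theta$,
\begin{equation*}
 c(d,L)\,\psi^2\leq\Rc\leq\sup_{\theta\in\Theta}\sup_{\lambda\in\Ec}\Eb[(\qhat_\kappa-\qf(\theta))^2]\leq C(d,L)\,\psi^2.
\end{equation*}
\end{corollary}

As an illustration, take $\omega_j=1$, $\gamma_j=j^p$ and $\alpha_j=j^{-a}$ with $a,p>0$.
For $\delta\in(0,1)$ and $r\in\R$, the quantity $\sup_k(k^{-4p}\wedge\delta k^r)$ is of order $\delta^{4p/(4p+(r\vee0))}$.
The three summands of $N_k$ correspond to $(\delta,r)=(\epsilon^4,4a+1)$, $(\epsilon^2,2a-2p)$ and $(\sigma^2,2a-4p)$.
Thus $\psi^2$ is of order
\begin{equation*}
 \epsilon^{16p/(4a+4p+1)}\vee\epsilon^2\vee\sigma^{4p/a}\vee\sigma^2,
\end{equation*}
which is the rate found in~\cite{Kro19}.

\section{Conclusion and open questions}

Once the thresholded reciprocal is bounded pointwise, the risk of Kroll's estimator follows from a bias-variance decomposition, much as for a known operator.
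Two questions raised in~\cite{Kro19} are not addressed here.
\begin{itemize}
 \item The parameter $\kappa$ still depends on $\alpha$ and $\gamma$, and one would like to choose it from the data. By Corollary~\ref{corRate}, the choice to be imitated can be taken independent of $\sigma$.
 \item Our proof works coordinate by coordinate. For non-diagonal operators it would require a matrix version of Lemma~\ref{lemPointwise}.
\end{itemize}

\appendix

\section{Auxiliary result for the proof of Theorem~\ref{thmUpper}}

\begin{lemma}\label{lemPointwise}
Let $g$ be as in~\eqref{eqDefg}. For $x,y\in\R$, put $\rho=|x|\vee\sigma$ and $t=1+|y-x|/\sigma$. Then
\begin{equation*}
 0\leq g(y)\leq\frac{3t^2}{\rho^2}\qquad\text{and}\qquad|x^2g(y)-1|\leq\frac{6t^3\sigma}{\rho}.
\end{equation*}
\end{lemma}

\begin{proof}
By scaling we may take $\sigma=1$. Let $m=|y|\vee1$ and $z=|y-x|$. Then
\begin{equation*}
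 0\leq g(y)\leq\frac3{m^2}\qquad\text{and}\qquad|y^2g(y)-1|\leq\frac6{m^2}.
\end{equation*}
Indeed, if $y^2\geq3$, then $y^2-2\geq y^2/3$ and $y^2g(y)-1=2g(y)$; otherwise $g(y)=0$ and $m^2<3$.
Since $|x^2-y^2|\leq z(2m+z)$ and $m\geq1$, it follows that
\begin{equation*}
 |x^2g(y)-1|\leq\frac{3z(2m+z)+6}{m^2}\leq\frac{6t^2}{m}.
\end{equation*}
Finally $\rho\leq m+z\leq mt$, so $1/m\leq t/\rho$, and both assertions follow.
\end{proof}

\section{A general tool for lower bounds}

\begin{lemma}\label{lemLower}
Let $(\theta',\lambda')\in\Theta\times\Ec$.
Let $\mu$ be a probability measure on finitely many points $(\theta,\lambda)\in\Theta\times\Ec$, each differing from $(\theta',\lambda')$ in finitely many coordinates.
Denote by
\begin{equation*}
 s=\big((\lambda\theta-\lambda'\theta')/\epsilon,\ (\lambda-\lambda')/\sigma\big)
\end{equation*}
the standardized shift in the mean of $(X,Y)$, viewed as a random vector under $\mu$, and by $\widetilde s$ an independent copy.
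If $\Eb\exp\langle s,\widetilde s\rangle\leq e$, then
\begin{equation*}
 8\Rc\geq\Big(\int\qf(\theta)\dd\mu-\qf(\theta')\Big)^2.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\Pb'$ be the law of the data under $(\theta',\lambda')$.
Under $\Pb'$, the vector $Z=((X-\lambda'\theta')/\epsilon,(Y-\lambda')/\sigma)$ is standard Gaussian.
The mixture $\int\Pb_{\theta,\lambda}\dd\mu$ has density $\Lambda=\int\exp(\langle s,Z\rangle-\|s\|^2/2)\dd\mu$ with respect to $\Pb'$, and therefore $\Eb'\Lambda^2=\Eb\exp\langle s,\widetilde s\rangle\leq e$.
For an estimator $\qtilde$ with maximal risk $r^2<\infty$,
\begin{equation*}
 \int\qf(\theta)\dd\mu-\qf(\theta')=\int\Eb_{\theta,\lambda}[\qf(\theta)-\qtilde]\dd\mu+\Eb'[\Lambda(\qtilde-\qf(\theta'))].
\end{equation*}
By the Cauchy--Schwarz inequality, the square of the right-hand side is at most $(1+\sqrt e)^2r^2\leq8r^2$.
\end{proof}

\section{Proofs of Section~\ref{secLower}}\label{appLower}

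\subsection{Proof of Theorem~\ref{thmLower}}
We may assume $b_k>0$. We apply Lemma~\ref{lemLower}, always with $\lambda'=\alpha$.

For~\ref{lowA}, put $\Delta=S_k^{1/2}\wedge L^2b_k$ and $\beta_j^2=\Delta\,\epsilon^4\omega_j^2\alpha_j^{-4}/S_k$ for $j\leq k$. Then
\begin{equation*}
 \sum_{j=1}^k\omega_j^2\beta_j^2=\Delta,\qquad
 \sum_{j=1}^k\gamma_j^2\beta_j^2\leq\frac{\Delta}{b_k}\leq L^2,\qquad
 \sum_{j=1}^k\frac{\alpha_j^4\beta_j^4}{\epsilon^4}=\frac{\Delta^2}{S_k}\leq1.
\end{equation*}
Take $\theta'=0$. Under $\mu$, let $\lambda=\alpha$ and $\theta=(\pm\beta_1,\ldots,\pm\beta_k,0,\ldots)\in\Theta$ with independent uniform signs.
Since $\cosh x\leq e^{x^2/2}$,
\begin{equation*}
 \Eb\exp\langle s,\widetilde s\rangle=\prod_{j=1}^k\cosh(\alpha_j^2\beta_j^2/\epsilon^2)\leq e^{1/2}.
\end{equation*}
The terms of $\qf(\theta)$ that are linear in the signs have mean zero.
Hence $\int\qf(\theta)\dd\mu-\qf(0)=\Delta$ for every $\tc$, and~\ref{lowA} follows.

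For~\ref{lowB} and~\ref{lowC}, $\mu$ is a point mass at some $(\theta,\lambda)$, so the condition of the lemma is $\|s\|\leq1$.
Let $\theta$ vanish except for $\theta_k=\pm L/\gamma_k$, with the sign chosen so that $\theta_k\tc_k\leq0$.
Let $\theta'=(1-u)\theta$ with $u\in[0,1]$. Both points lie in $\Theta$, and
\begin{equation*}
 \qf(\theta)-\qf(\theta')=u\,\omega_k^2\big((2-u)\theta_k^2-2\theta_k\tc_k\big)\geq uL^2b_k.
\end{equation*}
If $\lambda=\alpha$, then $\|s\|=uL\alpha_k/(\epsilon\gamma_k)$, and $u=1\wedge\big(\epsilon\gamma_k/(L\alpha_k)\big)$ gives~\ref{lowB}.
If instead $\lambda$ agrees with $\alpha$ except for $\lambda_k=(1-u)\alpha_k$, then $\lambda\theta=\lambda'\theta'$ and $\|s\|=u\alpha_k/\sigma$.
The choice $u=(1-d^{-1})\wedge(\sigma/\alpha_k)$ keeps $\lambda$ in $\Ec$ and gives~\ref{lowC}.
\qed

\subsection{Proof of Corollary~\ref{corRate}}
Adding the three bounds of Theorem~\ref{thmLower} gives $\Rc\geq c(d,L)(b_k^2\wedge N_k)$ for every $k$, which is the first inequality.
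The second holds by the definition of $\Rc$.
Note that $\kappa$ exists, because $S_1=\epsilon^4<b_1^2$, the sequence $S_k$ is non-decreasing and $b_k\to0$.

For the third inequality we use~\eqref{eqUpperUnif} with $k=\kappa$.
By the definition of $\kappa$,
\begin{equation*}
 S_\kappa=b_\kappa^2\wedge S_\kappa\leq\psi^2\qquad\text{and}\qquad b_{\kappa+1}^2=b_{\kappa+1}^2\wedge S_{\kappa+1}\leq\psi^2.
\end{equation*}
This bounds the first and last terms. For $j\leq\kappa$ we have $S_j\leq b_j^2$ by monotonicity, so
\begin{equation*}
 \epsilon^2\frac{\omega_j^4}{\ab_j^2\gamma_j^2}\leq b_jS_j^{1/2}\leq b_j^2
 \qquad\text{and}\qquad
 \sigma^2\frac{\omega_j^4}{\ab_j^2\gamma_j^4}\leq b_j^2.
\end{equation*}
Both quantities are also at most $N_j$, and hence at most $\psi^2$. This bounds the two remaining terms.
\qed

\end{document}
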